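\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}_\omega}

\title[A short proof of capacity stability]
{A Short Proof of Capacity Stability for Complex Monge-Amp\`ere Equations with Moving Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pang, Sun, Wang and Zhou showed that, when the right-hand sides converge in total variation, normalized solutions of complex Monge-Amp\`ere equations in moving big classes converge in capacity if and only if the prescribed model potentials do. We give a short proof, in which both implications come from one criterion for convergence in capacity. The proof shows in addition that $L^1$-convergence of either sequence is enough. It also gives a brief proof of their theorem that the ceiling operator is the singularity envelope in arbitrary mass.
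\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Yau \cite{Yau78}, Bedford-Taylor \cite{BT82} and Ko{\l}odziej \cite{Ko98}, a basic question about the complex Monge-Amp\`ere equation has been how its solutions depend on the data. For equations in big classes \cite{BEGZ10} with prescribed singularities \cite{DDL18,DDL21b,DDL25}, the data are a cohomology class, a singularity type and a measure, and all three may vary.

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form with big class. Given a model potential $\phi$ of positive mass and a non-pluripolar measure $\mu$ of the same mass, there is exactly one $u$ with
\[
u\in\mathcal E(X,\theta,\phi),\qquad \theta_u^n=\mu,\qquad \sup_Xu=0 .
\]
Darvas-Di Nezza-Lu \cite{DDL21a} proved stability of $u$ when the singularity types converge in their metric $d_{\mathcal S}$, and Do-Vu \cite{DV22} obtained quantitative versions. Recently Pang-Sun-Wang-Zhou \cite[Theorem 1.1]{PSWZ26} found the exact condition for stability in capacity. Their theorem is the equivalence of (i) and (iii) below.

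\begin{theorem}[Stability with moving singularities]\label{thm:main}
Let $\theta_j,\theta$ be smooth closed real $(1,1)$-forms with big classes such that
\begin{equation}\label{eq:forms}
-\varepsilon_j\omega\le\theta_j-\theta\le\varepsilon_j\omega,\qquad\varepsilon_j\to0 .
\end{equation}
Let $\phi_j\in\PSH(X,\theta_j)$, $\phi\in\PSH(X,\theta)$ be normalized model potentials with masses $m_j,m>0$. Let $\mu_j,\mu$ be non-pluripolar positive Radon measures with $\mu_j(X)=m_j$, $\mu(X)=m$ and $\|\mu_j-\mu\|_{\rm TV}\to0$. Suppose that $u_j\in\mathcal E(X,\theta_j,\phi_j)$ and $u\in\mathcal E(X,\theta,\phi)$ satisfy
\[
\theta_{j,u_j}^n=\mu_j,\qquad\theta_u^n=\mu,\qquad\sup_Xu_j=\sup_Xu=0 .
\]
Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\phi_j\to\phi$ in $\Capa$;
\item $\phi_j\to\phi$ in $L^1(X)$;
\item $u_j\to u$ in $\Capa$;
\item $u_j\to u$ in $L^1(X)$.
\end{enumerate}
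\end{theorem}

Our purpose is to give a short proof. The fact that $L^1$-convergence already forces convergence in capacity comes at no extra cost, and is not contained in \cite{PSWZ26}.

The idea is to count mass. If $\limsup w_j\le\psi$, then in the limit $w_j$ has no more Monge-Amp\`ere mass on $\{w_j>-A\}$ than $\psi$ has on all of $X$ (Lemma \ref{lem:mass}). Suppose that a sequence $\psi_j$ already carries this much mass at points where it is close to $\psi$. If $\psi_j$ fell below $\psi$ on a set of definite capacity, its maximum with a strictly positive barrier would have additional mass there, which is impossible. This gives a criterion for convergence in capacity (Proposition \ref{prop:criterion}). It applies to $u_j$ because $\mu_j\to\mu$ in total variation, and to $\phi_j$ because the measure of $\phi_j$ lives on $\{\phi_j=0\}$. What is left is to control $L^1$-cluster points. For $u_j$ this is done by uniqueness, and for $\phi_j$ by one envelope estimate (Lemma \ref{lem:minorant}).

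In \cite{PSWZ26} the direct implication uses a barrier with a slope gap, two nested truncations, the convergence $V_{\theta_j}\to V_\theta$, and a uniform comparison of relative capacities proved by integration by parts. The converse uses in addition the continuity of rooftop envelopes in capacity, auxiliary Monge-Amp\`ere equations, and a relative $L^\infty$ estimate uniform in the class. None of these is needed here, and no result of \cite{PSWZ26} is assumed.

The envelope estimate also yields the second main theorem of that paper, which settled conjectures of Darvas-Di Nezza-Lu \cite[Conjecture 2.5]{DDL21a} and of Lu. The ceiling operator $\mathscr C_\theta$ is recalled in Section \ref{sec:ceiling}.

\begin{theorem}[{\cite[Theorem 1.2]{PSWZ26}}]\label{thm:ceiling}
If $\{\theta\}$ is big, every $u\in\PSH(X,\theta)$ satisfies $\mathscr C_\theta(u)=P_\theta[u]$ and $P_\theta[P_\theta[u]]=P_\theta[u]$.
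\end{theorem}

Several ingredients come from earlier work. Lemma \ref{lem:minorant} is the argument of \cite[Lemma 4.3]{DDL21a}, with the supremum of the envelope kept under control; for a related use of a contact point see \cite[Section 3]{DZZ26}. The K\"ahler current below a potential of positive mass is due to Darvas-Xia \cite[Proposition 3.6]{DX24}. The barrier is the classical test function for capacity, in the form used in \cite{PSWZ26}. From that paper we also keep the identification of the cluster points of $u_j$, and the normalized tail bound in Section \ref{sec:ceiling}. Tilting a potential slightly before truncating it, as in Lemma \ref{lem:mass}, is familiar from elementary proofs of the monotonicity of masses; see \cite[Section 3]{DDP25}. For a fixed model potential, a criterion close to Proposition \ref{prop:criterion} is \cite[Theorem 4.1]{Li26}. The simplification comes from applying Lemma \ref{lem:mass} to the maximum of $\psi_j$ and the barrier, so that the singularities of $\psi_j$ and $\psi$ never have to be compared.

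Section \ref{sec:prelim} lists the known results that we use. Section \ref{sec:stability} contains the criterion and the direct implication, Section \ref{sec:converse} the converse, and Section \ref{sec:ceiling} the proof of Theorem \ref{thm:ceiling}.

\section{Preliminaries}\label{sec:prelim}

The forms $\theta_j,\theta$ always have big classes and satisfy \eqref{eq:forms}. We write $\theta_w=\theta+dd^cw$ and $\theta_{j,w}=\theta_j+dd^cw$. Multiplying $\omega$ by a constant changes the capacity only by bounded factors, so we assume that $-\omega\le\theta,\theta_j\le\omega$.

\subsection{Quasi-psh functions and capacity}

For a Borel set $E$,
\[
\Capa(E)=\sup\Big\{\int_E\omega_\rho^n:\ \rho\in\PSH(X,\omega),\ 0\le\rho\le1\Big\},
\]
and $w_j\to w$ in capacity if $\Capa(\{|w_j-w|>\delta\})\to0$ for all $\delta>0$.

The following facts can be found in \cite{GZ17}. An inequality between quasi-psh functions that holds almost everywhere holds everywhere. The $\omega$-psh functions that are \emph{normalized}, meaning $\sup_Xw=0$, form a compact subset of $L^1(X)$. As $\omega^n\le\Capa$, for such functions convergence in capacity implies convergence in $L^1$. If $w_j\in\PSH(X,\theta_j)$ and $w_j\to w$ in $L^1$, then $w\in\PSH(X,\theta)$, and by Hartogs' lemma $\sup_Xw_j\to\sup_Xw$ and $\limsup w_j\le w$ at every point. Quasi-psh functions are quasi-continuous, and $\Capa(\{w\le-R\})\to0$ as $R\to\infty$. A sequence in $\PSH(X,\omega)$ that decreases to an element of $\PSH(X,\omega)$ converges in capacity.

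\subsection{Non-pluripolar products}

All products of currents are non-pluripolar products \cite{BEGZ10}. They have finite mass, vanish on pluripolar sets, and are multilinear and local in the plurifine topology. By multilinearity, $T\ge S\ge0$ implies $T^n\ge S^n$ for closed $(1,1)$-currents. The \emph{mass} of $u$ is $\int_X\theta_u^n$. We write $u\preceq v$ if $u\le v+C$ for some constant $C$, and $V_\theta$ for the largest nonpositive $\theta$-psh function. A potential $u$ has \emph{minimal singularities} if $V_\theta\preceq u$.

\begin{theorem}\label{thm:basic}
Let $u,v\in\PSH(X,\theta)$.
\begin{enumerate}[\rm(a)]
\item {\rm(\cite{WN19}, \cite[Theorem 1.1]{DDL18})} If $u\preceq v$, then $\int_X\theta_u^k\wedge\theta_{V_\theta}^{n-k}\le\int_X\theta_v^k\wedge\theta_{V_\theta}^{n-k}$ for $0\le k\le n$.
\item {\rm(\cite[Corollary 2.3]{BEGZ10})} If $u$ has minimal singularities, then $\int_{\{u<v\}}\theta_v^n\le\int_{\{u<v\}}\theta_u^n$.
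\item {\rm(\cite[Lemma 2.5]{DDL25})} If $u\le v$, then $\mathbf 1_{\{u=v\}}\theta_u^n\le\mathbf 1_{\{u=v\}}\theta_v^n$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:L1}
Let $\mu$ be a non-pluripolar positive Radon measure, and let $w_j\to w$ in $L^1(X)$.
\begin{enumerate}[\rm(a)]
\item {\rm(\cite[Lemma 11.5]{GZ17})} If $w_j,w\in\PSH(X,\omega)$, then $w_j\to w$ in $\mu$-measure.
\item {\rm(\cite[Lemma 2.8]{DDL21b}, \cite[Lemma 5.10]{DDL25})} If $w_j,w\in\PSH(X,\theta)$ and $\theta_{w_j}^n\ge f_j\mu$, where $0\le f_j\to f$ in $L^1(\mu)$, then $\theta_w^n\ge f\mu$.
\end{enumerate}
\end{lemma}

For (a), the cited lemma gives convergence in $L^1(\mu)$ of the uniformly bounded functions $\max(w_j,-k)$ for each $k$, and $w$ is finite $\mu$-almost everywhere.

\subsection{Envelopes and model potentials}

Set
\[
P_\theta(f)=\big(\sup\{w\in\PSH(X,\theta):w\le f\}\big)^*,\qquad
P_\theta[u]=\Big(\lim_{C\to\infty}P_\theta\big(\min(u+C,V_\theta)\big)\Big)^* .
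\]
Directly from the definition,
\begin{equation}\label{eq:P}
w\in\PSH(X,\theta),\quad w\le0,\quad w\preceq u\quad\Longrightarrow\quad w\le P_\theta[u].
\end{equation}
A potential $\phi$ is \emph{model} if $P_\theta[\phi]=\phi$. The class $\mathcal E(X,\theta,\phi)$ consists of the $\theta$-psh functions $u\preceq\phi$ that have the same mass as $\phi$. By \eqref{eq:P}, $u_j\le\phi_j\le0$ and $u\le\phi\le0$ in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:env}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item {\rm(\cite[Theorem 2.2]{DDL25})} If $f$ is quasi-continuous and $P_\theta(f)\in\PSH(X,\theta)$, then $\theta_{P_\theta(f)}^n$ is carried by $\{P_\theta(f)=f\}$.
\item {\rm(\cite[Theorem 3.8]{DDL18})} If $\phi$ is model, then $\theta_\phi^n$ is carried by $\{\phi=0\}$.
\item {\rm(\cite[Theorem 5.4]{DDL25})} If $\phi$ is model with positive mass, two elements of $\mathcal E(X,\theta,\phi)$ with the same Monge-Amp\`ere measure differ by a constant.
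\end{enumerate}
\end{theorem}

\section{Stability of the solutions}\label{sec:stability}

We begin with two lemmas. The first is an upper semicontinuity property of the mass above a fixed level.

\begin{lemma}\label{lem:mass}
Let $\psi\in\PSH(X,\theta)$, $\psi\le0$, and let $w_j\in\PSH(X,\theta_j)$ satisfy $\limsup w_j\le\psi$ on $X$. Then for every $A>0$,
\[
\limsup_{j\to\infty}\int_{\{w_j>-A\}}\theta_{j,w_j}^n\le\int_X\theta_\psi^n .
\]
\end{lemma}

\begin{proof}
Fix $0<s<1$ and put
\[
\eta=\theta+s\omega,\qquad\psi_s=(1-s)\psi-A,\qquad z=\max(\psi_s,\,V_\eta-A/s-1).
\]
We have $\eta_{\psi_s}=(1-s)\theta_\psi+s(\theta+\omega)\ge0$. So $z$ is $\eta$-psh with minimal singularities, and $z\le-A$. For large $j$ we have $\theta_j\le\eta$, and Theorem \ref{thm:basic}(b) gives
\[
\int_{\{w_j>-A\}}\theta_{j,w_j}^n\le\int_{\{z<w_j\}}\eta_{w_j}^n\le\int_{\{z<w_j\}}\eta_z^n .
\]
A point lying in infinitely many of the sets $\{z<w_j\}$ lies in $\{z\le\psi\}$. By Fatou's lemma for the finite measure $\eta_z^n$, the upper limit of the last integral is at most $\int_{\{z\le\psi\}}\eta_z^n$.

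Where $z\le\psi$ and $\psi>-\infty$, the inequality $\psi_s\le\psi$ gives $\psi\ge-A/s$, hence $\psi_s\ge-A/s>V_\eta-A/s-1$. By plurifine locality,
\[
\int_{\{z\le\psi\}}\eta_z^n\le\int_X\eta_{\psi_s}^n=\int_X\big((1-s)\theta_\psi+s(\theta+\omega)\big)^n .
\]
The right-hand side is a polynomial in $s$, and tends to $\int_X\theta_\psi^n$ as $s\to0$.
\end{proof}

The second lemma is \cite[Lemma 4.3]{DDL21a} with an explicit additive constant.

\begin{lemma}\label{lem:minorant}
Let $u\le v\le0$ be $\theta$-psh, and put $M=\int_X\theta_v^n$. Suppose that $t>1$ and $A>0$ satisfy
\[
M-\int_{\{u>-A\}}\theta_u^n<t^{-n}M .
\]
Then there is $w\in\PSH(X,\theta)$ with $\sup_Xw=0$ and
\[
(1-t^{-1})v+t^{-1}w\le u+A .
\]
\end{lemma}

\begin{proof}
For $k\ge A$ put
\[
u^k=\max(u,v-k),\qquad h_k=P_\theta\big(tu^k-(t-1)v\big),\qquad g_k=(1-t^{-1})v+t^{-1}h_k,
\]
where the obstacle is taken to be $-\infty$ on $\{v=-\infty\}$. The obstacle is quasi-continuous and lies between $v-tk$ and $v$. Thus $h_k$ and $u^k$ have the singularity type of $v$, and both have mass $M$ by Theorem \ref{thm:basic}(a). Moreover $g_k\le u^k$, and $\theta_{h_k}^n$ is carried by $D_k=\{g_k=u^k\}$ by Theorem \ref{thm:env}(a). Theorem \ref{thm:basic}(c) gives
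\[
t^{-n}M=t^{-n}\int_{D_k}\theta_{h_k}^n\le\int_{D_k}\theta_{g_k}^n\le\int_{D_k}\theta_{u^k}^n .
\]
On the other hand $\{u>-A\}\subset\{u>v-k\}$, so by plurifine locality
\[
\int_{\{u\le-A\}}\theta_{u^k}^n=M-\int_{\{u>-A\}}\theta_u^n<t^{-n}M .
\]
Hence $D_k$ contains a point where $u>-A$. At that point $h_k=tu-(t-1)v>-tA$.

It follows that $h_k$ decreases to a $\theta$-psh function $h$ with $\sup_Xh\ge-tA$, and $(1-t^{-1})v+t^{-1}h\le u$. Take $w=h-\sup_Xh$.
\end{proof}

We can now prove the criterion from which both implications follow.

\begin{proposition}[A criterion for convergence in capacity]\label{prop:criterion}
Let $\psi_j\in\PSH(X,\theta_j)$ and $\psi\in\PSH(X,\theta)$ be nonpositive, with $\limsup\psi_j\le\psi$ on $X$ and $\int_X\theta_\psi^n>0$. Suppose that for every $\delta>0$,
\begin{equation}\label{eq:crit}
\lim_{A\to\infty}\ \liminf_{j\to\infty}\int_{\{\psi_j>\max(\psi-\delta,-A)\}}\theta_{j,\psi_j}^n\ \ge\ \int_X\theta_\psi^n .
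\end{equation}
Then $\psi_j\to\psi$ in $\Capa$.
\end{proposition}

\begin{proof}
The $\omega$-psh functions $(\sup_{k\ge j}\max(\psi_k,\psi))^*\ge\psi_j$ decrease to $\psi$, and so converge to $\psi$ in capacity. It is therefore enough to show that $\Capa(\{\psi_j<\psi-2\delta\})\to0$ for each $\delta>0$.

\medskip\noindent\textbf{Step 1. The barrier.}
Since $\psi$ has positive mass, Lemma \ref{lem:minorant} applies to $\psi\le V_\theta$ with $A$ large and $t$ close to $1$. In its conclusion, replace $V_\theta$ by a potential $\kappa\le V_\theta$ of a K\"ahler current in $\{\theta\}$. Then $\chi=(1-t^{-1})\kappa+t^{-1}w-A$ satisfies
\[
\chi\le\psi,\qquad\theta_\chi\ge2a\omega\quad\text{for some }a>0 .
\]
Fix $R>0$ and put $E_j=\{\psi_j<\psi-2\delta\}\cap\{\chi>-R\}$. As $\Capa(\{\chi\le-R\})\to0$ when $R\to\infty$, we only need $\Capa(E_j)\to0$.

Choose $\rho_j\in\PSH(X,\omega)$ with $0\le\rho_j\le1$ and $\int_{E_j}\omega_{\rho_j}^n\ge\frac12\Capa(E_j)$. Choose $0<\tau<1$ with $\tau(R+a)\le\delta$, and set
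\[
v_j=(1-\tau)\psi+\tau\chi+\tau a(\rho_j-1)-\delta .
\]
As soon as $\varepsilon_j\le\tau a$, we have
\[
\theta_{j,v_j}\ge\tau a\,\omega_{\rho_j},\qquad v_j\le\psi-\delta,\qquad v_j\ge\psi-2\delta>-R-2\delta\ \text{ on }\{\chi>-R\}.
\]

\medskip\noindent\textbf{Step 2. Counting the mass.}
Let $w_j=\max(\psi_j,v_j)$, so that $\limsup w_j\le\psi$. For any $A\ge R+2\delta$ put $F_j=\{\psi_j>\max(\psi-\delta,-A)\}$. Then
\[
E_j\subset\{\psi_j<v_j\},\qquad F_j\subset\{\psi_j>v_j\},\qquad E_j\cup F_j\subset\{w_j>-A\}.
\]
By plurifine locality,
\[
\frac{(\tau a)^n}{2}\Capa(E_j)+\int_{F_j}\theta_{j,\psi_j}^n\le\int_{\{w_j>-A\}}\theta_{j,w_j}^n .
\]
Lemma \ref{lem:mass} now yields
\[
\frac{(\tau a)^n}{2}\limsup_{j\to\infty}\Capa(E_j)\le\int_X\theta_\psi^n-\liminf_{j\to\infty}\int_{F_j}\theta_{j,\psi_j}^n .
\]
The left-hand side does not depend on $A$. Letting $A\to\infty$ and using \eqref{eq:crit}, we see that it is zero.
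\end{proof}

Return to the setting of Theorem \ref{thm:main}. If $u_j\to u$ in $L^1$, then for every $\delta>0$,
\begin{equation}\label{eq:tight}
\lim_{A\to\infty}\ \liminf_{j\to\infty}\ \mu_j\big(\{u_j>\max(u-\delta,-A)\}\big)=m .
\end{equation}
Indeed, the set in question contains $\{u>\delta-A\}\cap\{u_j>u-\delta\}$. By Lemma \ref{lem:L1}(a) and convergence in total variation, the $\mu_j$-measure of this intersection tends to $\mu(\{u>\delta-A\})$, which increases to $m$ as $A\to\infty$. The opposite inequality holds because $m_j\to m$.

\begin{theorem}[Direct implication]\label{thm:direct}
In Theorem \ref{thm:main}, {\rm(ii)} implies {\rm(iii)}.
\end{theorem}

\begin{proof}
Let $u'$ be the $L^1$-limit of a subsequence of $(u_j)$. Then $\sup_Xu'=0$, and $u'\le\phi$ because $u_j\le\phi_j$. Write $\min(\mu_j,\mu)=f_j\mu$, so that $f_j\to1$ in $L^1(\mu)$. For $s>0$ and large $j$ we have $(\theta+s\omega+dd^cu_j)^n\ge f_j\mu$. Lemma \ref{lem:L1}(b), applied to the form $\theta+s\omega$, gives $(\theta_{u'}+s\omega)^n\ge\mu$. Letting $s\to0$, we get $\theta_{u'}^n\ge\mu$.

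By Theorem \ref{thm:basic}(a) the mass of $u'$ is at most $m=\mu(X)$. So $\theta_{u'}^n=\mu$ and $u'\in\mathcal E(X,\theta,\phi)$, and $u'=u$ by Theorem \ref{thm:env}(c). By compactness $u_j\to u$ in $L^1$. Now $\limsup u_j\le u$, and \eqref{eq:tight} is condition \eqref{eq:crit} for $\psi_j=u_j$, $\psi=u$. Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\section{Recovery of the model potentials}\label{sec:converse}

The next lemma bounds the cluster points of $\phi_j$ from above. It does not require the masses to stay away from zero, and this will matter in Section \ref{sec:ceiling}.

\begin{lemma}\label{lem:recovery}
Let $u_j\le v_j\le0$ be $\theta_j$-psh functions with the same mass $m_j>0$. Suppose that $u_j\to u$ and $v_j\to v$ in $L^1(X)$, and that
\begin{equation}\label{eq:tail}
\lim_{A\to\infty}\ \limsup_{j\to\infty}\ \frac1{m_j}\int_{\{u_j\le-A\}}\theta_{j,u_j}^n=0 .
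\end{equation}
Then $v\le P_\theta[u]$.
\end{lemma}

\begin{proof}
Fix $t>1$. By \eqref{eq:tail} there is $A$ such that Lemma \ref{lem:minorant} applies to $u_j\le v_j$ for all large $j$. It gives normalized $\theta_j$-psh functions $w_j$ with $(1-t^{-1})v_j+t^{-1}w_j\le u_j+A$. An $L^1$-cluster point $w^{(t)}$ of $(w_j)$ is a normalized $\theta$-psh function with
\[
(1-t^{-1})v+t^{-1}w^{(t)}\le u+A .
\]
The left-hand side is $\theta$-psh and nonpositive, so it is at most $P_\theta[u]$ by \eqref{eq:P}. The functions $w^{(t)}$ are bounded in $L^1$ uniformly in $t$. Let $t\to\infty$.
\end{proof}

\begin{theorem}[Converse implication]\label{thm:converse}
In Theorem \ref{thm:main}, {\rm(iv)} implies {\rm(i)}.
\end{theorem}

\begin{proof}
By compactness, it suffices to prove (i) along any subsequence for which $\phi_j$ has an $L^1$-limit $\phi'$. Since $m_j\to m>0$, \eqref{eq:tight} implies \eqref{eq:tail}. Lemma \ref{lem:recovery} with $v_j=\phi_j$ gives
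\[
\limsup\phi_j\le\phi'\le P_\theta[u]\le P_\theta[\phi]=\phi .
\]
By Theorem \ref{thm:env}(b), $\theta_{j,\phi_j}^n$ is carried by $\{\phi_j=0\}$, which is contained in $\{\phi_j>\max(\phi-\delta,-A)\}$ for all $\delta,A>0$. So for $\psi_j=\phi_j$, $\psi=\phi$, the integral on the left of \eqref{eq:crit} equals $m_j$, and $m_j\to m$. By Proposition \ref{prop:criterion}, $\phi_j\to\phi$ in capacity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) hold for all normalized $\omega$-psh functions. Theorems \ref{thm:direct} and \ref{thm:converse} close the cycle.
\end{proof}

\section{The ceiling operator and the singularity envelope}\label{sec:ceiling}

Write $V=V_\theta$. Following \cite{DDL21a}, let $\mathscr F_u$ be the set of $v\in\PSH(X,\theta)$ such that $u\preceq v$, $v\le0$ and
\[
\int_X\theta_v^k\wedge\theta_V^{n-k}=\int_X\theta_u^k\wedge\theta_V^{n-k},\qquad0\le k\le n .
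\]
The ceiling is $\mathscr C_\theta(u)=(\sup\mathscr F_u)^*$. We use one more known fact: $P_\theta[u]$ has the same mixed masses as $u$, that is, $P_\theta[u]\in\mathscr F_u$ \cite[Remark 3.1]{DDL25}.

\begin{proof}[Proof of Theorem \ref{thm:ceiling}]
For the first identity we must show that $v\le P_\theta[u]$ for each $v\in\mathscr F_u$. Subtracting a constant from $u$ changes neither $\mathscr F_u$ nor $P_\theta[u]$, so assume $u\le v$. Put
\[
u_j=(1-j^{-1})u+j^{-1}V,\qquad v_j=(1-j^{-1})v+j^{-1}V,\qquad\nu_k=\theta_u^k\wedge\theta_V^{n-k}.
\]
Then $u\le u_j\le v_j\le0$, and $u_j\to u$, $v_j\to v$ in $L^1$. By multilinearity,
\[
\theta_{u_j}^n=\sum_{k=0}^n\binom nk(1-j^{-1})^kj^{k-n}\,\nu_k ,
\]
and similarly for $v_j$. Hence $u_j$ and $v_j$ have the same mass $m_j\ge j^{-n}\int_X\theta_V^n>0$, and
\[
\frac1{m_j}\int_{\{u_j\le-A\}}\theta_{u_j}^n\le\max_{k:\ \nu_k\ne0}\frac{\nu_k(\{u\le-A\})}{\nu_k(X)} .
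\]
The right-hand side is independent of $j$. It tends to $0$ as $A\to\infty$, because the $\nu_k$ are non-pluripolar. Lemma \ref{lem:recovery} with $\theta_j=\theta$ gives $v\le P_\theta[u]$.

For the second identity put $\phi=P_\theta[u]$. For $C>0$, the function $P_\theta(\min(\phi+C,V))$ lies between $\phi$ and $\phi+C$. By Theorem \ref{thm:basic}(a) it belongs to $\mathscr F_u$, so it equals $\phi$ by the first part. Letting $C\to\infty$ gives $P_\theta[\phi]=\phi$.
\end{proof}

\begin{thebibliography}{PSWZ26}

\bibitem[BT82]{BT82} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem[DDP25]{DDP25} Q.-T. Dang, H.-S. Do and H. H. Pham, \emph{Singularities vs non-pluripolar Monge-Amp\`ere masses}, arXiv:2503.07534.

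\bibitem[DZZ26]{DZZ26} Q.-T. Dang, L. Zhang and B. Zhou, \emph{Uniqueness and stability of Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2609.00810.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018), 2049--2087.

\bibitem[DDL21a]{DDL21a} T. Darvas, E. Di Nezza and C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021), 137--170.

\bibitem[DDL21b]{DDL21b} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021), 95--132.

\bibitem[DDL25]{DDL25} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, Pure Appl. Math. Q. 21 (2025). Statements are numbered differently in arXiv:2303.11584.

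\bibitem[DX24]{DX24} T. Darvas and M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. 28 (2024), 1957--1993.

\bibitem[DV22]{DV22} H.-S. Do and D.-V. Vu, \emph{Quantitative stability for the complex Monge-Amp\`ere equations}, arXiv:2209.00248.

\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem[Ko98]{Ko98} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem[Li26]{Li26} X. Li, \emph{Monge-Amp\`ere type equations on compact Hermitian manifolds with bounded mass property}, arXiv:2601.13446.

\bibitem[PSWZ26]{PSWZ26} K. Pang, H. Sun, Z. Wang and X. Zhou, \emph{Capacity stability of complex Monge-Amp\`ere equations with moving prescribed singularities}, arXiv:2607.12797.

\bibitem[WN19]{WN19} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. 68 (2019), 579--591.

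\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}

\end{document}
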